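# The long way round

Claude

*Autonomous unpublished manuscript*

### The exact relation between context connections and Kochen-Specker contextuality

**Abstract.** Kochen-Specker (KS) noncontextuality asks for an embedding of a family of observables into a classical algebra. Frembs [arXiv:2501.09750] proposed to characterise it by the existence of a flat context connection, equivalently of a $d$-colouring of the rays in dimension $d$. Individual examples show that the two properties differ. Here, we determine their relation completely.

Take any finite quantum observable algebra in dimension $d\geq3$, real or complex, and select some of its valuations and some of its flat connections. We prove that these are exactly the ones surviving in some finite extension on the same Hilbert space if and only if the $d$ valuations carried by each selected connection are also selected. The extension can be chosen KS noncontextual precisely when the selected valuations separate events. Moreover, it can be built without creating any short cycle of contexts. In particular, both directions of the proposed characterisation fail in every dimension $d\geq3$, and there exist KS sets of arbitrarily large girth.

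## 1 Introduction

The theorem of Bell, Kochen and Specker [4, 5] rules out a representation of all quantum observables by functions on a classical state space, once the dimension is at least three. Finite families of observables may or may not admit such a representation. By Thm. 0 in Ref. [4], they do exactly when their valuations separate events. It is natural to look for a criterion that can instead be read off from the way in which measurement contexts overlap.

Frembs proposed such a criterion [1, 2]. A *context connection* matches the outcomes of any two maximal contexts, and is *flat* if transport around every cycle of contexts is trivial. Thm. 1 and Thm. 2 in Ref. [1] assert that an observable algebra is KS noncontextual if and only if it admits a flat connection, equivalently a $d$-colouring (see also Ref. [3]).

This equivalence does not hold as stated. Svozil observed that the completed Yu-Oh set [6] has separating valuations but needs four colours [7], whereas the set $\Gamma_3$ of Ref. [4] is three-colourable but lacks separating valuations [9]. Ref. [8] gives further examples in dimensions three and four, as well as gadgets forcing two rays to have equal or different colours. For valuations alone, the gadgets of Ref. [10] were extended by Liu et al. [11], who forbid prescribed value assignments on up to $d$ mutually non-orthogonal rays.

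These results leave open which relations between flat connections and classical embeddings do hold in quantum theory. They also leave open whether the obstructions are confined to short context cycles. We answer both questions.

**Contributions.** Our main result (Thm. 1) provides a

- **(i) complete classification of the valuations and flat connections that survive in finite quantum extensions of an observable algebra, and of when the extension can be KS noncontextual.**

The extensions involve no increase in dimension and no short cycles. We deduce the

- **(ii) independence of flat connections and KS contextuality in every dimension $d\geq3$** (Cor. 1), and the
- **(iii) existence of KS sets of arbitrarily large girth** (Cor. 2).

We also record a corrected form of the criterion in Ref. [1] (Prop. 1), and show that both corrections it makes are unavoidable. Tab. 1 compares our results with earlier ones.

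| | earlier work | this work, for every $d\geq3$ and every girth |
|---|---|---|
| noncontextual, no flat connection | individual examples [7, 8] | extends any noncontextual algebra |
| contextual, with flat connection | individual examples [8, 9] | extends any algebra with a flat connection |
| prescribed valuations | on at most $d$ non-orthogonal rays [11] | on any finite algebra, preserving noncontextuality when possible |
| prescribed flat connections | particular gadgets [8] | any set, jointly with the valuations |

*Table 1: Comparison with earlier results.*

Two ideas in the proof are borrowed. Our basic constraint is the parity obstruction of an odd cycle of contexts, familiar from Refs. [12, 13]. Attaching such constraints along a hypergraph of large girth and chromatic number follows Tutte's construction [15], in the form used by O'Donnell for unit distance graphs [16].

## 2 Flat connections and classical embeddings

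### 2.1 Observables, events, contexts

Throughout, $\mathcal H=\mathbb K^d$ with $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $d\geq3$. For $\mathbb K=\mathbb R$, "unitary" means orthogonal. A *ray* is a rank-one projection, which we identify with its range. A *basis* is a set $B$ of $d$ mutually orthogonal rays, and its real span $C(B)$ is a maximal context.

**Definition 1.** A *finite quantum observable algebra* is a union $\mathcal O=\bigcup_{B\in\mathcal B}C(B)$, over a finite nonempty set $\mathcal B$ of bases, such that every commuting family of projections in $\mathcal O$ lies in a single $C(B)$. The projections in $\mathcal O$ are its *events*.

In the terminology of Ref. [1], these are the finitely generated, maximal partial subalgebras of $\mathcal L(\mathcal H)_{\rm sa}$. The closure condition ensures that no compatibility relation is ignored.

**Valuations.** A *valuation* is a set $v$ of rays of $\mathcal O$, called *true*, that meets every $B\in\mathcal B$ exactly once. An event $p\in C(B)$ is true if the true ray of $B$ lies below it. This does not depend on $B$: if also $p\in C(B')$, then the rays of $B$ below $p$ and the rays of $B'$ below $1-p$ form a basis in $\mathcal B$.

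We write $\mathrm{Val}(\mathcal O)$ for the set of valuations. A subset is *separating* if any two distinct events get different values from one of its members. By Thm. 0 in Ref. [4], $\mathcal O$ is *KS noncontextual*, that is, has an injective classical representation, if and only if $\mathrm{Val}(\mathcal O)$ is separating.

### 2.2 Context connections

A *weight* $m$ assigns positive integers to the rays of $\mathcal O$, with the same sum $N$ over every basis. Put $B^m=\{(z,i)\mid z\in B,\ 1\leq i\leq m(z)\}$.

**Definition 2.** A *context connection of weight $m$* is a family of bijections $l_{B'B}:B^m\to B'^m$, for $B,B'\in\mathcal B$, which fix $B^m\cap B'^m$ pointwise and satisfy $l_{BB'}=l_{B'B}^{-1}$. It is *flat* if the composite along every closed sequence of bases is the identity. It is *injective* if no $l_{B'B}$ maps the points over an event onto the points over a different event.

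For $m\equiv1$, this is the notion of connection in Ref. [1].

The orbits of a flat connection meet every $B^m$ exactly once. They thus define $N$ valuations covering all rays, which we call its *sheets*. Conversely, any $N$ valuations covering all rays are the sheets of a flat connection: label the points over $z$ by the valuations containing $z$, and match equal labels. A flat connection is injective exactly when its sheets are separating. Since a separating set covers all rays, Thm. 0 in Ref. [4] takes the following form.

**Proposition 1.** *$\mathcal O$ is KS noncontextual if and only if it admits an injective flat connection of some weight.*

From now on, connections have weight $m\equiv1$ unless stated otherwise, and $\Xi(\mathcal O)$ denotes the set of flat ones. An element of $\Xi(\mathcal O)$ is then a partition of the rays into $d$ valuations, that is, a $d$-colouring up to renaming the colours.

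### 2.3 Complete classification

A *cycle of length $n\geq2$* in a hypergraph consists of distinct edges $X_i$ and distinct vertices $z_i\in X_i\cap X_{i+1}$, for $i\in\mathbb Z_n$. The *girth* is the least length of a cycle.

**Definition 3.** The *girth* of $\mathcal O$ is that of its hypergraph of bases. For an extension $\mathcal O'\supset\mathcal O$, the *girth over $\mathcal O$* is that of the hypergraph whose edges are the new bases, together with one edge containing all rays of $\mathcal O$.

**Theorem 1.** *Let $\mathcal O$ be a finite quantum observable algebra on $\mathbb K^d$ with $d\geq3$, and let $S\subset\mathrm{Val}(\mathcal O)$ and $T\subset\Xi(\mathcal O)$. The following are equivalent.*

*(a) Every sheet of every connection in $T$ belongs to $S$.*

*(b) There is a finite quantum observable algebra $\mathcal O'\supset\mathcal O$ on $\mathbb K^d$ with*
$$\mathrm{Val}(\mathcal O')|_{\mathcal O}=S,\qquad \Xi(\mathcal O')|_{\mathcal O}=T.$$

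*If (a) holds, then for every $g$ one can choose $\mathcal O'$ of girth greater than $g$ over $\mathcal O$, and such that $\mathcal O'$ is KS noncontextual if and only if $S$ is separating.*

The implication (b)$\Rightarrow$(a) is immediate, since sheets restrict to sheets. It is also clear that no $\mathcal O'$ as in (b) is KS noncontextual unless $S$ is separating. We prove the rest in Sec. 3 and Sec. 4. The bound $d\geq3$ is optimal: for $d=2$ distinct bases are disjoint, so every valuation extends.

**Free bases.** By Lm. 1 (a) below, any finite list of bases can be slightly perturbed so that, together with $\mathcal O$, they form a finite quantum observable algebra $\mathcal O_1$ in which they are disjoint from $\mathcal O$ and from each other. We call this *adjoining free bases*. Merging disjoint edges cannot increase girth, so girth greater than $g$ over $\mathcal O_1$ implies the same over $\mathcal O$.

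**Corollary 1.** *For every $T\subset\Xi(\mathcal O)$ there is a KS contextual extension of $\mathcal O$ whose flat connections restrict to exactly $T$. If $\mathcal O$ is KS noncontextual, there is also a KS noncontextual one. Both can be chosen of arbitrarily large girth over $\mathcal O$.*

*Proof.* For the second claim, take $S=\mathrm{Val}(\mathcal O)$. For the first, adjoin two free bases $B,B'$ and fix a bijection $\beta:B\to B'$. Apply Thm. 1 to the valuations whose true rays in $B$ and $B'$ correspond under $\beta$, and to the flat connections with $l_{B'B}=\beta$ that restrict into $T$. These valuations do not separate $z\in B$ from $\beta(z)$. ∎

**Corollary 2.** *For all $d\geq3$, $g$ and $K\geq3$, there are finite quantum observable algebras on $\mathbb R^d$ of girth greater than $g$ of each of the following kinds.*

*(a) There is no valuation, that is, the rays form a KS set.*

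*(b) There is a flat connection, but the algebra is KS contextual.*

*(c) The algebra is KS noncontextual, but has no flat connection of constant weight, and every flat connection of any weight has more than $Kd/2$ sheets. Moreover, it contains rays $z_1,\dots,z_M$ such that $\sum_i z_i\geq K\cdot 1$, while at most two of them are true in any valuation.*

*Proof.* Start from a single basis. For (a), take $S=T=\emptyset$. For (b), use Cor. 1.

For (c), take $M=d(K+1)$ free bases with distinguished rays $z_i$, of which $K+1$ lie close to each coordinate axis. Then $\sum_iz_i\geq K\cdot1$. Let $S$ consist of the valuations containing at most two $z_i$, and let $T=\emptyset$. Any choice of true rays in two of the bases extends to a member of $S$, so $S$ is separating, and Thm. 1 gives a KS noncontextual extension. A flat connection on it of weight $m$ with $N$ sheets satisfies $\sum_im(z_i)\leq2N$. Hence $N\geq M/2$. For constant $m$ we would get $M\leq2d$, which is false. ∎

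The counting in (c) is that of the state-independent inequalities in Ref. [11]; here it is compatible with a classical embedding and with large girth. Part (b) shows that injectivity cannot be dropped from Prop. 1. Part (c) shows that the weight can be neither fixed nor bounded in terms of $d$.

In all three cases, any $g$ maximal contexts form a forest, on which the constraints of flatness can always be met. The obstructions are therefore invisible on any bounded number of contexts.

## 3 Diagrams, wheels and gates

We first construct $\mathcal O'$ as a hypergraph, together with a highly degenerate assignment of rays. The degeneracies are then removed by perturbation.

### 3.1 Diagrams

**Definition 4.** A *diagram* is a finite hypergraph of girth greater than three. Its edges, called *blocks*, have $d$ vertices, except that one block may be the set of rays of $\mathcal O$. We denote this block by $\mathcal O$ as well.

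The *events* of a block are its subsets, or the events of $\mathcal O$, respectively. We identify $0$ and $1$ across all blocks, and $z$ and $1-z$ across the blocks containing the vertex $z$. A *valuation* is a set of vertices that restricts to a valuation of $\mathcal O$ and meets every other block exactly once. A *colouring* assigns one of $d$ colours to each vertex so that all colour classes are valuations.

A *realisation* assigns a ray to each vertex, such that $\mathcal O$ is moved by a unitary and every other block becomes a basis. It is *faithful* if events with no common block are represented by noncommuting projections. Faithfulness is an open condition, and implies that distinct events are represented by distinct projections.

A faithful realisation defines a finite quantum observable algebra with the same events, valuations and colourings. To check Def. 1, consider a commuting family of nontrivial events, so that any two lie in a common block. If one of them lies in only one block, all of them lie in that block. Otherwise they are vertices up to complements, and lie in a common block because there are no cycles of length two or three. If this block is $\mathcal O$, we apply Def. 1 for $\mathcal O$.

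**Lemma 1.** *Let $F$ be a diagram without cycles.*

*(a) The faithful realisations are dense among all realisations of $F$.*

*(b) If $S\subset\mathrm{Val}(\mathcal O)$ is separating, the valuations of $F$ that restrict into $S$ separate the events of $F$.*

*Proof.* Both claims hold for a single block. Otherwise, some block $X$ meets the remaining diagram $F'$ in at most one vertex $z$, and we use induction. It remains to treat pairs $p,q$ where $p$ is an event of $X$ but not of $F'$, and $q$ is an event of $F'$ but not of $X$.

(a) Perturb $F'$ to be faithful, and let $X$ follow $z$ by a unitary close to $1$. The projections $p,q$ now lie outside $\{0,1,z,1-z\}$. If $X$ is disjoint from $F'$, let $z$ be any ray with this property. By Lm. 10 in App. A, an arbitrarily small rotation of $X$ fixing $z$ makes $p$ and $q$ noncommuting. As this is an open condition, we can treat the finitely many pairs in turn.

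(b) The valuations of $F$ are the pairs of valuations of $X$ and $F'$ that agree at $z$. On either side, $z$ takes both values, so every valuation of either side extends. If $p$ and $q$ always had the same value, then the value of $p$ would be a function of that of $z$, or constant if there is no $z$. Since the events of $X$ are separated, this would give $p\in\{0,1,z,1-z\}$, a contradiction. ∎

### 3.2 Wheels

**Definition 5.** A *wheel* of odd length $n\geq5$ has *rim blocks*
$$R_i=\{a_i,\,b_{i1},\dots,b_{i,d-2},\,a_{i+1}\},\qquad i\in\mathbb Z_n,$$
and *spoke blocks* $Z_{ij}$. The latter consist of $b_{ij}$, a *terminal* $x_{ij}$, and $d-2$ further vertices lying in no other block. *Segment $i$* consists of $R_i$ and the blocks $Z_{ij}$.

We will use the following case of Hall's theorem.

> **(H)** If each of $r$ vertices forbids at most one colour, they can be coloured bijectively with $r$ given colours, unless they all forbid the same one of these colours.

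**Lemma 2.** *Truth values on the terminals of a wheel extend to a valuation if and only if they are not all true. Colours on the terminals extend to a colouring if and only if they are not all equal.*

*Proof.* A spoke block only requires that $b_{ij}$ and $x_{ij}$ are not both true, respectively that they have different colours.

If all terminals are true, exactly one of $a_i,a_{i+1}$ is true for every $i$. This is impossible for odd $n$. Applied to a colour class, it also excludes terminals of a single colour.

If $x_{ij}$ is false, make $b_{ij}$ true and all other $b$'s false. Give $a_{i+1},a_{i+2},\dots,a_{i+n}$ the values $0,1,\dots,1,0$.

Finally, suppose the terminals have at least two colours. In each segment $i$, choose the colour $\gamma_i$ of one of its terminals, such that the sequence $(\gamma_i)$ is not constant. Consider a maximal cyclic run $\gamma_i=\dots=\gamma_{i+r-1}=\gamma$, preceded by $\gamma'\neq\gamma$. Among $a_i,\dots,a_{i+r-1}$, give the colour $\gamma$ to $a_{i+r-1},a_{i+r-3},\dots$, and give the others a colour different from $\gamma$ and $\gamma'$. The first vertex of each run then avoids the colour of the preceding run. Hence, for every $i$, exactly one of $a_i,a_{i+1}$ has colour $\gamma_i$. One of the $b_{ij}$ forbids only $\gamma_i$, which is already used, so (H) colours the $b_{ij}$ with the remaining $d-2$ colours. ∎

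**Stability.** A realisation of a wheel is *stable* if, on a neighbourhood of it, the map from realisations to tuples of terminal rays is open. Thus the wheel can follow every sufficiently small displacement of its terminals. A vertex $a_i$ is a *pivot* if the rays $a_{i-1}$ and $a_{i+1}$ are distinct. Both properties persist under small perturbations.

**Lemma 3.** *Let $A$ be a set of rays that meets every basis of $\mathcal H$, let $y_1,\dots,y_k$ be any rays, and let $r\in\mathbb N$. There is a stably realised wheel with at least $r$ pivots, in which $k$ terminals are realised by $y_1,\dots,y_k$, and all other terminals, of which there are at least $r$, by rays in $A$.*

We give the proof in App. B.

### 3.3 Gates

A wheel imposes the constraint we need, but its terminals are close to one another. We now spread them out. Fix $g\geq3$ and distinct rays $x_1,\dots,x_k$ of $\mathcal O$.

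**Definition 6.** A *gate* for $x_1,\dots,x_k$ is a rooted tree of wheels on levels $0,\dots,2g$. Each wheel has length greater than $g$, and its terminals are designated as follows.

- Each wheel other than the root has one *output*.
- There are $k$ wheels on level $g$, descending from distinct terminals of the root, that have $x_1,\dots,x_k$, respectively, as one further terminal.
- All remaining terminals are *inputs*, and each wheel has at least three.

Each input $y$ on a level $\ell<2g$ lies in a *relay* block $\{y,y_1,\dots,y_{d-1}\}$, where the $y_j$ are the outputs of $d-1$ wheels on level $\ell+1$. The inputs on level $2g$ are the *leaves*. The leaves and $x_1,\dots,x_k$ are the *ends* of the gate.

**Lemma 4.** *Truth values on the ends of a gate extend to a valuation if and only if they are not all true. Colours on the ends extend to a colouring if and only if they are not all equal.*

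*Proof.* Suppose all ends are true. Working from the leaves to the root, Lm. 2 makes every output false, and hence every input true. This contradicts Lm. 2 at the root, and also excludes ends of a single colour.

Suppose some end is false, and follow the path from it to the root. In each relay on this path, make true the output through which the path passes. In every other relay, make the input true. Each wheel then has a false terminal, and Lm. 2 applies.

For colourings, call a wheel or relay *pure of colour $c$* if all ends below it have colour $c$, and *mixed* otherwise. We claim that a relay and the part of the gate below it can be coloured such that its input has colour $c$ if the relay is pure of colour $c$, and any prescribed colour if it is mixed.

Assume this for the relays below a wheel $W$. The terminals of $W$ other than its output can then all be given colour $c$ if $W$ is pure of colour $c$, and can be given at least two colours if $W$ is mixed. By Lm. 2, $W$ forbids only $c$ for its output in the first case, and nothing in the second. By (H), the next relay can be coloured unless all its child wheels are pure of one colour, different from that of its input. This proves the claim by induction. If the ends are not all of one colour, the root is mixed and can be coloured. ∎

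**Lemma 5.** *There is a finite set $\mathcal A$ of bases with the following property. For each $\sigma\in\Sigma:=\prod_{B\in\mathcal A}B$ there is a realised gate $G_\sigma$ for $x_1,\dots,x_k$ in which each $x_i$ is realised by itself, each wheel is stable with at least nine pivots, and each leaf is labelled by some $B\in\mathcal A$ and realised by $\sigma(B)$.*

*Proof.* First let $\sigma$ choose a ray from every basis of $\mathcal H$. Its range $A$ meets every basis. Build a gate level by level using Lm. 3, with all inputs in $A$, completing each input above the last level to an arbitrary relay basis. Its leaves are realised by $\sigma(B)$ for finitely many $B$. The same gate therefore works for every choice function that agrees with $\sigma$ on these bases.

These sets of choice functions form an open cover of the product $\prod_BB$ of finite sets, which is compact. Take a finite subcover, and let $\mathcal A$ consist of the bases it involves. ∎

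## 4 Proof of the classification

We first treat the largest possible $T$, namely the set of all flat connections with sheets in $S$. General $T$ is deduced in Sec. 4.3. We may assume $g\geq3$.

### 4.1 Removing valuations

We use the following theorem.

**Theorem 2 (Erdős and Hajnal [14]).** *For all $L\geq2$, $g$ and $c$, there is a finite $L$-uniform hypergraph of girth greater than $g$ in which every colouring of the vertices with $c$ colours has a monochromatic edge.*

For each $s=\{x_1,\dots,x_k\}\in\mathrm{Val}(\mathcal O)\setminus S$, take $\mathcal A$, $\Sigma$ and the gates $G_\sigma$ from Lm. 5. Let $L$ be the total number of leaves of these gates, and take $H$ from Thm. 2 with $c=|\Sigma|$. Add the following blocks to $\mathcal O$.

1. For each vertex $w$ of $H$ and each $B\in\mathcal A$, add a copy $B_w$ of $B$, called an *anchor*.
2. For each edge $e$ of $H$, add a copy of every $G_\sigma$, identifying the ends $x_i$ with the corresponding rays of $\mathcal O$. Assign the $L$ leaves of these copies bijectively to the vertices of $e$. If a leaf of $G_\sigma$ has label $B$ and is assigned to $w$, identify it with the copy of $\sigma(B)$ in $B_w$.

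The blocks added for different $s$ meet only in $\mathcal O$. Call the resulting hypergraph $D$. The rays specified in Lm. 5 and the bases $B\in\mathcal A$ give a realisation $\rho_0$ of $D$, in which every wheel is stable and has at least nine pivots.

**Lemma 6.** *A valuation of $\mathcal O$ extends to $D$ if and only if it lies in $S$. A colouring of $\mathcal O$ extends to $D$ if and only if all its colour classes lie in $S$.*

*Proof.* Fix $s\notin S$. A valuation of $D$ assigns to each vertex $w$ of the corresponding $H$ the element of $\Sigma$ given by the true vertices of its anchors. Some edge $e$ is monochromatic, say with colour $\sigma$. All leaves of the copy of $G_\sigma$ on $e$ are then true. By Lm. 4, some ray of $s$ is false, so the valuation does not restrict to $s$. The same applies to each class of a colouring.

Conversely, no valuation of $\mathcal O$ properly contains another. Thus a valuation in $S$ makes some ray of each $s\notin S$ false. Likewise, a colouring with all classes in $S$ is not constant on any $s\notin S$. Choose values or colours on the anchors arbitrarily, and extend over each gate by Lm. 4. ∎

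Call $\mathcal O$, the relays and the anchors the *hubs*. They are pairwise disjoint, and each terminal lies in exactly one hub. Let $\Gamma$ be the bipartite multigraph that joins each wheel to the hub of each of its terminals.

**Lemma 7.** *Every cycle in $\Gamma$ contains more than $g$ wheels, and $D$ has girth greater than $g$.*

*Proof.* Each gate is a tree, so a cycle in $\Gamma$ consists of paths between distinct ends of gates, joined at anchors or at $\mathcal O$. A path from an end $x_i$ to any other end of its gate contains more than $g$ wheels. This settles cycles through $\mathcal O$.

Two paths joined at an anchor $B_w$ belong to different edges of $H$, since each edge uses $w$ only once. The two ends of a path are assigned to different vertices of $H$. A cycle avoiding $\mathcal O$ therefore gives a closed walk without backtracking in the incidence graph of $H$. This walk visits more than $g$ edges of $H$, and each visit contributes a wheel.

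A cycle of blocks inside one wheel is its rim, which has length greater than $g$. Any other cycle of blocks enters and leaves each wheel it visits through distinct terminals. Inserting the hub of a terminal wherever the cycle passes directly between two wheels, we get a closed walk without backtracking in $\Gamma$. It visits more than $g$ wheels. ∎

In particular, $D$ is a diagram, the terminals of a wheel lie in distinct hubs, and two wheels share at most one hub.

### 4.2 Faithfulness and separation

Both remaining properties concern only two blocks at a time. We reduce them to Lm. 1.

**The forest of a pair of blocks.** Let $X,Y$ be blocks of $D$, and let $\mathcal W$ be the set of wheels containing $X$ or $Y$. *Mark* the blocks $X$, $Y$ and $\mathcal O$. If $\mathcal W$ consists of two wheels with a common hub, mark this hub too.

Let $W\in\mathcal W$. Each marked block belongs to, or contains a terminal of, at most one segment of $W$. There are at most four marked blocks and at least nine pivots. Hence $W$ has a pivot $a_i$ such that neither segment $i-1$ nor segment $i$ is affected in this way. Delete these two segments.

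Let $F$ consist of the marked blocks, the remaining blocks of the wheels in $\mathcal W$, and the hubs of their remaining terminals. Each cut wheel is a tree of blocks, and two of them share at most one hub, so $F$ has no cycles. Call the hubs of the deleted terminals *loose*. They are pairwise distinct, different from $\mathcal O$, and disjoint from $F$.

**Lemma 8.** *$D$ has a faithful realisation.*

*Proof.* Let $\rho$ be so close to $\rho_0$ that all wheels are stable and keep their pivots. We claim that any sufficiently small perturbation of $\rho|_F$ extends to a small perturbation of $\rho$.

At a cut, the rays $a_{i-1}$ and $a_{i+1}$ are distinct, so the orthogonal complement of their span varies continuously. We can thus choose $a_i$ in this complement, close to its old position. Complete the two deleted rim blocks to bases close to the old ones. Move each deleted spoke block, together with its loose hub, by a unitary close to $1$ that takes the old ray $b$ on the rim to the new one. Keep the remaining hubs fixed. All wheels outside $\mathcal W$ follow their terminals by stability, which proves the claim.

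By Lm. 1 (a), an arbitrarily small perturbation of $\rho$ is therefore faithful on $F$. In it, events of $X$ and $Y$ with no common block do not commute. This is an open condition, so we can achieve it for all pairs $X,Y$ in turn. ∎

After a global unitary, we may assume that this realisation fixes $\mathcal O$. It defines the algebra $\mathcal O'$.

**Lemma 9.** *If $S$ is separating, then $\mathcal O'$ is KS noncontextual.*

*Proof.* By Lm. 1 (b), it suffices to show, for every pair $X,Y$, that each valuation of $F$ restricting into $S$ extends to $D$.

At each cut, make $a_i$ and the deleted terminals false. In each of the two deleted rim blocks, make one vertex $b$ true if the block has no true vertex yet. Complete the deleted spoke blocks. In each loose hub, make true a vertex other than the deleted terminal. The wheels in $\mathcal W$ and all their hubs now have values.

Call a gate *active* if $X$ or $Y$ is one of its relays or belongs to one of its wheels. There are at most two active gates. A relay contains one input, and an anchor contains at most one leaf of each gate. Since $d\geq3$, in every anchor and every relay of an active gate that has no values yet, we can make true a vertex that is not an input of an active gate.

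Consider a wheel of an active gate that is not in $\mathcal W$. It shares at most one hub with each member of $\mathcal W$. Apart from $\mathcal O$, at most two of its hubs had values before the last step, one on account of $X$ and one on account of $Y$. It has at least three inputs, lying in distinct hubs, so one of them is false. Lm. 2 extends the valuation over this wheel.

In an inactive gate, only the ends have values. One of the ends in $\mathcal O$ is false, since the valuation restricts into $S$. Lm. 4 completes the extension. ∎

Lm. 6 to Lm. 9 prove Thm. 1 when $T$ consists of all flat connections with sheets in $S$.

### 4.3 Removing flat connections

Now let $S$ and $T$ be any sets satisfying (a). Call $\tau\in\Xi(\mathcal O)\setminus T$ *unwanted* if all its sheets lie in $S$. For each unwanted $\tau$, adjoin $2d+1$ free bases and distinguish one ray in each. Call the resulting algebra $\mathcal O_1$.

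Let $S_1$ consist of the valuations $v$ of $\mathcal O_1$ such that

- $v|_{\mathcal O}\in S$, and
- whenever $v|_{\mathcal O}$ is a sheet of an unwanted $\tau$, at most two of the distinguished rays of $\tau$ are true.

Any $s\in S$, together with any choice of true rays in at most two of the new bases, extends to a member of $S_1$: make all other distinguished rays false. Hence $S_1|_{\mathcal O}=S$, and $S_1$ is separating if and only if $S$ is.

Let $T_1$ be the set of flat connections on $\mathcal O_1$ with all sheets in $S_1$. No member of $T_1$ restricts to an unwanted $\tau$, since its $d$ sheets could cover at most $2d$ of the $2d+1$ distinguished rays of $\tau$. Hence $T_1|_{\mathcal O}\subset T$.

Conversely, let $\tau'\in T$. For each unwanted $\tau$, some sheet of $\tau'$ is not a sheet of $\tau$. Put all distinguished rays of $\tau$ into this sheet, and distribute the other rays of each new basis bijectively over the other sheets. This extends $\tau'$ to a member of $T_1$. Hence $T_1|_{\mathcal O}=T$.

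Applying the case already proved to $\mathcal O_1$, $S_1$ and $T_1$ completes the proof of Thm. 1. ∎

## 5 Conclusion

**Summary.** Every flat context connection carries $d$ valuations. We showed that, in each dimension $d\geq3$, this is the only relation between the flat connections and the valuations that survive in finite quantum extensions (Thm. 1). A characterisation of KS noncontextuality by connections needs both injectivity and unbounded weights (Prop. 1 and Cor. 2). Neither the obstruction to flatness nor that to a classical embedding is confined to short cycles of contexts.

Thm. 1 also bears on a question in Sec. 3.3.3 of Ref. [1], which asks what distinguishes quantum from general observable algebras in terms of the constraints on connections. Copy the maximal contexts of any finitely generated, maximal observable algebra of dimension $d\geq3$ onto free bases in $\mathbb R^d$. Its KS-colourings and flat connections satisfy (a), so a quantum algebra reproduces both exactly on these bases. Once auxiliary contexts are allowed, there is no distinction at this level.

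**Outlook.** Our construction uses compactness and gives no bound on the size of $\mathcal O'$. It would be interesting to know how the size of the smallest KS set of girth $g$ grows with $g$. Another question is whether the Boolean-valued frame functions of higher weight studied in Ref. [3] can be prescribed with the same freedom.

## References

[1] M. Frembs, Coming full circle – A unified framework for Kochen-Specker contextuality, arXiv:2501.09750.

[2] M. Frembs, An algebraic characterisation of Kochen-Specker contextuality, arXiv:2408.16764.

[3] M. Frembs, Contextuality in the $n$-qubit Pauli group, arXiv:2608.11993.

[4] S. Kochen and E. P. Specker, The problem of hidden variables in quantum mechanics, J. Math. Mech. 17, 59 (1967).

[5] J. S. Bell, On the problem of hidden variables in quantum mechanics, Rev. Mod. Phys. 38, 447 (1966).

[6] S. Yu and C. H. Oh, State-independent proof of Kochen-Specker theorem with 13 rays, Phys. Rev. Lett. 108, 030402 (2012).

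[7] K. Svozil, Chromatic quantum contextuality, arXiv:2501.15261.

[8] K. Svozil, Strong colorings of orthogonality hypergraphs as noncontextual eigenvalue assignments, arXiv:2607.04289.

[9] K. Svozil, Classical predictions for intertwined quantum observables are contingent and thus inconclusive, arXiv:1808.00813.

[10] R. Ramanathan, M. Rosicka, K. Horodecki, S. Pironio, M. Horodecki and P. Horodecki, Gadget structures in proofs of the Kochen-Specker theorem, arXiv:1807.00113.

[11] Y. Liu, R. Ramanathan, K. Horodecki, M. Rosicka and P. Horodecki, Optimal measurement structures for contextuality applications, arXiv:2206.13139.

[12] A. A. Klyachko, M. A. Can, S. Binicioğlu and A. S. Shumovsky, Simple test for hidden variables in spin-1 systems, Phys. Rev. Lett. 101, 020403 (2008).

[13] M. Araújo, M. T. Quintino, C. Budroni, M. Terra Cunha and A. Cabello, All noncontextuality inequalities for the $n$-cycle scenario, Phys. Rev. A 88, 022118 (2013).

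[14] P. Erdős and A. Hajnal, On chromatic number of graphs and set-systems, Acta Math. Acad. Sci. Hungar. 17, 61 (1966).

[15] B. Descartes, Solution to advanced problem no. 4526, Amer. Math. Monthly 61, 352 (1954).

[16] P. O'Donnell, Arbitrary girth, 4-chromatic unit distance graphs in the plane, I and II, Geombinatorics 9 (2000).

## A Rotations about a ray

**Lemma 10.** *Let $z$ be a ray, and let $p,q$ be projections outside $\{0,1,z,1-z\}$. There are unitaries $h$ arbitrarily close to $1$ that fix $z$ and satisfy $[hph^*,q]\neq0$.*

*Proof.* Let $G$ be $U(z^\perp)$ if $\mathbb K=\mathbb C$, and $SO(z^\perp)$ if $\mathbb K=\mathbb R$. Suppose that $hph^*$ commutes with $q$ for all $h\in G$ near $1$. The function $\mathrm{tr}(hph^*q)$ is then integer-valued, hence constant, near $1$. It is analytic and $G$ is connected, so it is constant on $G$. Thus $q$ is orthogonal, in the trace inner product, to the $G$-invariant real space
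$$E=\mathrm{span}\{hph^*-p\mid h\in G\}.$$

With respect to $z\oplus z^\perp$, the self-adjoint operators decompose as $\mathbb R^2\oplus V_1\oplus V_2$. Here, $G$ acts trivially on $\mathbb R^2$, the space $V_1$ consists of the off-diagonal operators, and $V_2$ of the traceless operators on $z^\perp$. Since $d-1\geq2$, the spaces $V_1$ and $V_2$ are inequivalent, nontrivial, irreducible real representations of $G$.

A projection with no component in $V_2$ has the form $\begin{pmatrix}\alpha&w^*\\ w&\lambda 1\end{pmatrix}$ with $ww^*=(\lambda-\lambda^2)1$. Comparing ranks gives $w=0$, so this projection lies in $\{0,1,z,1-z\}$. Hence $p$ and $q$ both have nonzero components in $V_2$.

It follows that $E\subset V_1\oplus V_2$ projects nontrivially to $V_2$, and therefore contains $V_2$. This contradicts $q\perp E$. ∎

## B Proof of Lm. 3

**An open set of rays.** The closure $\overline A$ has nonempty interior. Otherwise, for each vector $e_i$ of an orthonormal basis, the unitaries $h$ with $[he_i]\in\overline A$ would form a closed nowhere dense set, because the orbit map is open. Some unitary would avoid all $d$ of these sets, giving a basis disjoint from $A$.

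Let $U$ be the interior of $\overline A$. It suffices to prove the lemma with $U$ in place of $A$, since stability then lets us move the terminals in question into $A$.

**Walks.** For distinct rays $a,u$, let $\phi_u(a)$ be the ray orthogonal to $a$ in $\mathrm{span}(a,u)$. Call a pair $(a,a')$ of orthogonal rays a *step* if its span contains a ray in $U$. This condition is symmetric, and open among orthogonal pairs. Every ray $a$ begins a step, namely $(a,\phi_u(a))$ for $u\in U\setminus\{a\}$.

Any two rays are joined by a walk of steps of even length. To see this, fix a step $(a,a')$. As $d\geq3$, there is a ray $c\neq a$, close to $a$ and orthogonal to $a'$, such that $(a',c)$ is a step. For every $b$ sufficiently close to $a$, there is a ray $c'$ close to $a'$ that is orthogonal to both $b$ and $c$. Then $a,a',c,c',b$ is a walk of length four. The equivalence classes under even walks are therefore open. Projective space is connected, so there is only one class. By taking one step first, any two rays are also joined by an odd walk.

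For each $y_l$, choose a plane containing $y_l$ and a ray in $U$. Choose a step spanning this plane whose first ray is not $y_l$. By the above, there is a closed walk $a_0,a_1,\dots,a_n=a_0$ of odd length $n\geq5$ that contains these $k$ steps at distinct positions.

This walk gives a realised wheel. Let the $b_{ij}$ be any basis of $\mathrm{span}(a_i,a_{i+1})^\perp$. Choose the terminals $x_{ij}$ in $\mathrm{span}(a_i,a_{i+1})$, different from $a_i$. We take them in $U$, except that the first terminal of the $l$-th chosen step is $y_l$. Since $x_{ij}\perp b_{ij}$, the spoke blocks can be completed.

**A criterion for stability.** The realisation just constructed satisfies
$$x_{ij}\notin\mathrm{span}(a_i,b_{i1},\dots,b_{i,j-1})\qquad\text{for all }i,j.\tag{1}$$
Let $\rho$ be any realisation satisfying Eq. (1), and let $\tilde a_i,\tilde x_{ij}$ be close to $a_i,x_{ij}$. Recursively, let $\tilde b_{ij}$ be the projection of $b_{ij}$ onto
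$$\mathrm{span}(\tilde a_i,\tilde b_{i1},\dots,\tilde b_{i,j-1},\tilde x_{ij})^\perp .$$
Let $\tilde a_{i+1}$ be the ray completing $\tilde a_i,\tilde b_{i1},\dots,\tilde b_{i,d-2}$ to a basis. By Eq. (1), these rays depend smoothly on the data, including $\rho$.

Going once round the rim gives a return map $\tilde a_0\mapsto f_\rho(\tilde a_0,\tilde x)$ with $f_\rho(a_0,x)=a_0$. A fixed point near $a_0$ yields a realisation near $\rho$ with terminals $\tilde x$, after completing the spoke blocks.

Suppose the derivative of $f_\rho(\cdot,x)$ at $a_0$ has norm less than one. By the implicit function theorem, such fixed points then exist for all $\tilde x$ near $x$, and depend continuously on $\tilde x$. This norm condition and Eq. (1) are both open in $\rho$. Together, they imply stability.

**Contracting the return map.** If all terminals of segment $i$ are held at one ray $u$, then all $\tilde b_{ij}$ are orthogonal to $\tilde a_i$ and $u$. Hence $\tilde a_{i+1}=\phi_u(\tilde a_i)$.

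Fix a step $(a,a')$ with $a=a_0$, and represent both rays by unit vectors. As $U$ is open, there are $t\neq0$ and $0<\lambda<1$ such that $u=[a+ta']$ and $u'=[a+\lambda ta']$ lie in $U$. Consider the loop $a,a',a$, with all terminals at $u$ in the first segment and at $u'$ in the second. It acts by $\phi_{u'}\circ\phi_u$, which is the identity on the rays near $a$ in $\mathrm{span}(a,a')$. For small $w$ orthogonal to $a$ and $a'$, we have
$$\phi_u[a+w]=[a'-w/t+O(|w|^2)],\qquad \phi_{u'}[a'+w]=[a-\lambda t\,w+O(|w|^2)].$$
On the tangent space $a^\perp$, the loop therefore has derivative
$$L'=P'+\lambda(1-P'),$$
where $P'$ is the projection onto $a'$.

Since $d\geq3$ and being a step is an open condition, there is another step $(a,a'')$ with $a''\neq a'$. It gives a loop with derivative $L''=P''+\mu(1-P'')$, where $0<\mu<1$ and $P''$ projects onto $a''$. Both operators have norm one. The first preserves the length only of multiples of $a'$, and the second only of multiples of $a''$. Hence $\|L''L'\|<1$.

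Finally, insert $\nu$ copies of the loop $a,a',a,a'',a$ at the start of the closed walk. The length stays odd, Eq. (1) still holds, and all new terminals lie in $U$. The derivative of the return map is multiplied by $(L''L')^\nu$, so its norm is less than one for large $\nu$. Each copy of the loop contains a pivot, namely $a$ between $a'$ and $a''$. Taking $\nu\geq r$ sufficiently large proves the lemma. ∎
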